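\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{Forbidding just one intersection for integer sequences:\\ an elementary proof}
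\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Erd\H{o}s--S\'os problem for words of length $n$ over an alphabet of size $m$. Iarovikova, Noskov, Sokolov and Terekhov showed that, once $m$ and $n$ exceed certain polynomials in $t$, the largest subfamilies of $[m]^n$ in which no two words agree in exactly $t-1$ positions are obtained by fixing $t$ coordinates. We give a short counting proof of their theorem, valid in the larger range $m \ge 10^6t^4$, $n \ge 10^3t^2$. It treats all relative sizes of $m$ and $n$ at once and needs neither hypercontractivity nor the spread lemma. The only earlier result it uses is Moon's 1982 theorem on cross $t$-intersecting families, whose short proof we include.
\end{abstract}

\tableofcontents

\section{Introduction}

The following question goes back to Erd\H{o}s and S\'os (see~\cite{Erd}).

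\begin{problem}
\label{problem: sets}
How many $k$-element subsets of $[n] = \{1, \ldots, n\}$ can one choose so that no two of them share exactly $t-1$ elements?
\end{problem}

A natural candidate is the family of all $k$-sets containing $t$ given elements. Frankl and F\"uredi~\cite{FF} proved by the $\Delta$-system method that it is optimal for $k \ge 2t$ and $n \ge n_0(k)$. Ranges in which $k$ grows with $n$ were reached much later, by the junta method of Keller and Lifshitz~\cite{KL} and Ellis, Keller and Lifshitz~\cite{EKL}, and by the spread approximations of Kupavskii and Zakharov~\cite{KZ}. For forbidden intersections of size linear in $n$, Frankl and R\"odl~\cite{FR} obtained exponentially small density bounds.

Our subject is the analogue of Problem~\ref{problem: sets} for words. For $x, y \in [m]^n$, let $\agr(x,y)$ be the number of coordinates $i$ with $x_i = y_i$. A family $\ff \subset [m]^n$ is \textit{$(t-1)$-avoiding} if $\agr(x,y) \ne t-1$ for all $x, y \in \ff$, and \textit{$t$-agreeing} if $\agr(x,y) \ge t$ for all $x,y \in \ff$.

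\begin{problem}
\label{problem: codes}
Given $m$, $n$ and $t$, which $(t-1)$-avoiding subfamilies of $[m]^n$ are the largest?
\end{problem}

Here the natural candidates are the \textit{$t$-stars}, that is, the families of size $m^{n-t}$ obtained by prescribing the symbols in $t$ coordinates. Moon~\cite{Moo} showed that they are the largest $t$-agreeing families when $m \ge t+2$. The $t$-agreeing problem was solved for all $m$ by Ahlswede and Khachatrian~\cite{AK} and by Frankl and Tokushige~\cite{FT}. Keevash, Lifshitz, Long and Minzer~\cite{KLLM} proved that Problem~\ref{problem: codes} has the same answer if $m \ge 3$ and $n$ is sufficiently large in terms of $t$. The binary case behaves differently and was recently treated by Jiang and Yang~\cite{JY}. The work closest to ours is that of Iarovikova, Noskov, Sokolov and Terekhov, who obtained polynomial dependence on $t$.

\begin{theorem}[Theorem 3 of~\cite{INST}]
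\label{theorem: INST}
For some polynomials $m_0$ and $n_0$, whenever $t \ge 1$, $m \ge m_0(t)$ and $n \ge n_0(t)$, the $(t-1)$-avoiding subfamilies of $[m]^n$ of maximum size are exactly the $t$-stars.
\end{theorem}

Their argument applies for $m \ge Ct^{300}$ and $n \ge Ct^3 \ln t$, and consists of two separate proofs. When $n$ is large compared with $\ln m$, it relies on spread approximations, random gluings and the hypercontractive inequality of Keller, Lifshitz and Marcus~\cite{KLM}. When $m$ is very large, it relies on the structure theory of Kupavskii and Noskov~\cite{KN} and on a Kruskal--Katona theorem for words. We give one elementary proof that covers both regimes.

\begin{theorem}
\label{theorem: main}
Let $t \ge 1$, $n \ge 10^3t^2$ and $m \ge 10^6t^4$. Every $(t-1)$-avoiding family $\ff \subset [m]^n$ satisfies $|\ff| \le m^{n-t}$, with equality if and only if $\ff$ is a $t$-star.
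\end{theorem}

\noindent\textbf{\textit{Remark.}} The constants are chosen to keep the arithmetic short.

\medskip

The proof does not approximate $\ff$ by stars. It finds a few coordinates on which $\ff$ does not depend at all, and this forces $\ff$ to be $t$-agreeing. Until the final step, words are altered only in the first $10^3t^2$ coordinates. This number is at most $\sqrt m$, so a union bound is enough to produce disagreements, however large $n$ is.

Several of the ideas have earlier sources. Fixing popular symbols until none is left, and then avoiding a given word, is the basic move of the $\Delta$-system and spread methods~\cite{FF,KZ}; see also~\cite[Section 6]{INST}. The alternative that a coordinate either widens the range of forbidden agreements or gives a larger projection comes from Frankl and R\"odl~\cite{FR}. A walk that cannot cross the forbidden value, as in Lemma~\ref{lemma: core is free}, is also used in~\cite{JY}. Step~3 in Section~\ref{section: exact} is an elementary substitute for the shadow estimates of~\cite[Section 6]{INST}.

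Section~\ref{section: notation} fixes the notation. Section~\ref{section: preliminaries} states Moon's theorem and introduces free words and cores. Section~\ref{section: approximate} shows that suitable cores contain most of an extremal family, and Section~\ref{section: exact} shows that they contain all of it. Theorem~\ref{theorem: main} is deduced in Section~\ref{section: main proof}. The appendix recalls the proof of Moon's theorem.

\section{Notation}
\label{section: notation}

For $Z \subset [n]$, we write $x|_Z$ for the restriction of a word $x$ to $Z$, and $\agr_Z(x,y)$ for the number of $i \in Z$ with $x_i = y_i$. For $\cA \subset [m]^n$ and $z \in [m]^Z$, put
\[
\cA[Z \to z] = \{x \in \cA : x|_Z = z\}, \qquad
\cA(Z \to z) = \{x|_{[n] \setminus Z} : x \in \cA[Z \to z]\}.
\]
The letter $\mu$ denotes the uniform probability measure on the cube in which a family lies. It is convenient to rescale it and set
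\[
\nu = m^t \mu,
\]
so that a $t$-star has $\nu$-measure $1$. Note that $\nu(\cA)$ is the average of $\nu(\cA(Z \to z))$ over $z \in [m]^Z$.

An \textit{$i$-line} is a set of $m$ words that coincide outside the coordinate $i$. We write $\cA^i$ for the union of all $i$-lines that meet $\cA$.

Throughout Sections~\ref{section: preliminaries}--\ref{section: exact}, we fix $t$, $m$, $n$ and $\ff \subset [m]^n$ such that
\begin{equation}
\label{eq: standing}
n \ge 10^3t^2, \qquad m \ge 10^6t^4, \qquad \ff \text{ is $(t-1)$-avoiding}, \qquad \nu(\ff) = 1.
\end{equation}

\section{Preliminaries}
\label{section: preliminaries}

\subsection{Cross-agreeing families and free words}

Two families $\cA, \cB$ are \textit{cross $t$-agreeing} if $\agr(x,y) \ge t$ for all $x \in \cA$ and $y \in \cB$.

\begin{theorem}[Moon~\cite{Moo}]
\label{theorem: Moon}
Let $d \ge t \ge 1$ and $m \ge t+3$. If $\cA, \cB \subset [m]^d$ are cross $t$-agreeing, then $|\cA||\cB| \le m^{2(d-t)}$, that is, $\nu(\cA)\nu(\cB) \le 1$. Equality holds only if $\cA$ and $\cB$ are the same $t$-star.
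\end{theorem}

We apply this theorem to words whose agreements inside a given set of coordinates are superfluous.

\begin{definition}
Let $I \subset [n]$. A word $x \in \ff$ is \textbf{$I$-free} if for every $y \in \ff$,
\[
\agr_I(x,y) \ge t \quad \text{implies} \quad \agr_{[n] \setminus I}(x,y) \ge t.
\]
The family of $I$-free words is denoted by $\ff_I$.
\end{definition}

\begin{lemma}
\label{lemma: sections}
Let $t < |I| \le n-t$ and $\cA \subset \ff_I$. Let $H \subset I$, $|H| \ge t$ and $h \in [m]^H$. Then
\begin{enumerate}
\item[(a)] $\nu(\cA(H \to h)) \le 1$;
\item[(b)] $\nu(\cA(H \to h)) \cdot \nu(\ff^i(H \to h)) \le 1$ for every $i \in I \setminus H$;
\item[(c)] $\nu(\cA^i) \le 1$ for every $i \in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP \subset \cQ$ be the projections of $\cA[H \to h]$ and $\ff[H \to h]$ to $[m]^{[n] \setminus I}$. They are cross $t$-agreeing, since the words of $\cA$ are $I$-free and $|H| \ge t$. Theorem~\ref{theorem: Moon} gives $\nu(\cP)\nu(\cQ) \le 1$, and hence $\nu(\cP) \le 1$. Parts (a) and (b) now follow from
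\[
\cA(H \to h) \subset [m]^{I \setminus H} \times \cP, \qquad \ff^i(H \to h) \subset [m]^{I \setminus H} \times \cQ.
\]
For (c), take $H = I \setminus \{i\}$. Then $\nu(\cA^i(H \to h)) = \nu(\cP) \le 1$, and we average over $h$.
\end{proof}

\subsection{Cores}

Call a family \textit{$I$-thick} if no $i$-line with $i \in I$ contains exactly one of its words. A union of $I$-thick families is $I$-thick, so the following definition makes sense.

\begin{definition}
The \textbf{$I$-core} $\cK_I$ is the largest $I$-thick subfamily of $\ff$.
\end{definition}

To \textit{prune} a family $\cA$ along $I$, repeat the following step for as long as possible: find an $i$-line with $i \in I$ that contains exactly one remaining word, delete this word, and \textit{charge} it to the line. A line is empty once it has been charged. Thus no line is charged twice, and no charged line contains a surviving word. The survivors form an $I$-thick family. Moreover, every $I$-thick subfamily of $\cA$ survives, since none of its words can be the first of them to be deleted. In particular, pruning $\ff$ along $I$ leaves exactly $\cK_I$.

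The next two lemmas show that being free and lying in a core are nearly the same property.

\begin{lemma}
\label{lemma: core is free}
For every $I \subset [n]$, we have $\cK_I \subset \ff_I$.
\end{lemma}

\begin{proof}
Suppose that $x \in \cK_I$ and $y \in \ff$ satisfy $\agr_I(x,y) \ge t$ and $\agr_{[n] \setminus I}(x,y) \le t-1$. Go through the coordinates $i \in I$ with $x_i = y_i$, each time replacing the current word $x$ by another word of $\cK_I$ on the same $i$-line. Each replacement lowers $\agr(x,y)$ by exactly one. The agreement is at least $t$ at the start and at most $t-1$ at the end, so at some moment it equals $t-1$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma: free is core}
If $I, J \subset [n]$ have size $2t$, then
\[
\nu(\ff \setminus \cK_{I \cup J}) \le \nu(\ff \setminus \ff_I) + \nu(\ff \setminus \ff_J) + \frac{4t}{m}.
\]
\end{lemma}

\begin{proof}
Prune $\cA = \ff_I \cap \ff_J$ along $I \cup J$. For each $i \in I \cup J$, the words charged to $i$-lines have $\nu$-measure at most $\nu(\cA^i)/m$. This is at most $1/m$ by Lemma~\ref{lemma: sections}(c), applied to $I$ or to $J$. So the deleted words have $\nu$-measure at most $4t/m$, and all other words of $\cA$ lie in $\cK_{I \cup J}$.
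\end{proof}

\section{Finding large cores}
\label{section: approximate}

Put $\ell = 10^3t^2$, so that $\ell \le n$ and $\ell \le \sqrt m$. Split $[\ell]$ into $500t$ intervals of length $2t$, which we call \textit{blocks}. In this section we show that almost every word of $\ff$ is free for most blocks.

\begin{lemma}
\label{lemma: greedy}
Let $\cE$ be the family of words of $\ff$ that fail to be $I$-free for more than $8t$ blocks $I$. Then $\mu(\cE) < m^{-2t}$.
\end{lemma}

\begin{proof}
Assume that $\mu(\cE) \ge m^{-2t}$. We construct a word of $\cE$ that is free for all but at most $8t$ blocks, which is absurd.

\textbf{Step 1.} We choose the word greedily. Start with $Z = [n] \setminus [\ell]$ and, by averaging, with $z \in [m]^Z$ such that $\mu(\cE(Z \to z)) \ge m^{-2t}$. Extend $(Z,z)$ by one coordinate at a time, according to the following rule.
\begin{itemize}
\item If, for some $i \notin Z$ and $s \in [m]$, at least a $1/\ell$ fraction of the words of $\cE[Z \to z]$ have the symbol $s$ in the coordinate $i$, then fix this coordinate to be $s$. We call such a move a \textit{jump}.
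\item Otherwise, fix the smallest coordinate outside $Z$ to be its most frequent symbol in $\cE[Z \to z]$. We call such a move \textit{ordinary}.
\end{itemize}
An ordinary move does not decrease $\mu(\cE(Z \to z))$, and a jump multiplies it by at least $m/\ell \ge \sqrt m$. This measure never exceeds $1$, so there are at most $4t$ jumps. The process ends with a word $x \in \cE$.

Say that a jump \textit{spoils} the block containing the coordinate it fixes, and also the block containing the smallest coordinate that was unfixed just before the jump. At most $8t$ blocks are spoiled.

\textbf{Step 2.} We show that $x$ is $I$-free for every unspoiled block $I$. The coordinates of $I$ were fixed in $2t$ consecutive ordinary moves. Let $Z_j$, $0 \le j \le 2t$, be the set $Z$ after $j$ of these moves. Then $Z_0 \cap I = \varnothing$ and $Z_{2t} = Z_0 \cup I$.

Suppose that $y \in \ff$ satisfies $\agr_I(x,y) \ge t$ and $\agr_{[n] \setminus I}(x,y) \le t-1$. Then $\agr_{Z_0}(x,y) \le t-1$ and $\agr_{Z_{2t}}(x,y) \ge t$, so $\agr_{Z_j}(x,y) = t-1$ for some $j < 2t$. The move made from $Z_j$ was ordinary. Hence, for each of the at most $\ell$ coordinates $i \notin Z_j$, less than a $1/\ell$ fraction of the words of $\cE[Z_j \to x|_{Z_j}]$ have the symbol $y_i$ in the coordinate $i$. By the union bound, some word $x'$ of this family differs from $y$ in every coordinate outside $Z_j$. Then $x', y \in \ff$ and $\agr(x',y) = t-1$, a contradiction.
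\end{proof}

\begin{corollary}
\label{corollary: good blocks}
There is a set $\mathfrak{B}$ of $17t$ blocks such that $\nu(\ff \setminus \cK_{I \cup J}) \le 0.04$ for all $I, J \in \mathfrak{B}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma: greedy}, we have $\nu(\cE) \le m^{-t} \le 1/500$. Summing over all blocks, we get
\[
\sum_I \nu(\ff \setminus \ff_I) \le 8t\,\nu(\ff) + 500t\,\nu(\cE) \le 9t.
\]
So at most $9t/0.019 < 474t$ blocks have $\nu(\ff \setminus \ff_I) > 0.019$. Let $\mathfrak{B}$ consist of any $17t$ of the other blocks. Lemma~\ref{lemma: free is core} gives the bound $0.038 + 4t/m \le 0.04$.
\end{proof}

\section{From large cores to the whole family}
\label{section: exact}

In this section we remove the error term from Corollary~\ref{corollary: good blocks}.

\begin{proposition}
\label{proposition: exact}
For all distinct $I, J \in \mathfrak{B}$, we have $\cK_{I \cup J} = \ff$.
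\end{proposition}

Here is the plan. Let $\eps$ be the largest measure missed by one of these cores. In Step~1 we select deleted words of total measure at least $\eps/2$, and call a restriction poor if a core has small measure in it. In Step~2 we show that only a tiny fraction of the selected words lie in a restriction that is not poor: each of them contributes a whole line to some $\ff^i$, and Moon's theorem leaves little room for these lines. In Step~3 we show that the remaining words have measure $O(\eps^2)$. Together these bounds force $\eps = 0$.

\begin{proof}
\textbf{Step 1.} Choose distinct $I, I' \in \mathfrak{B}$ that maximize
\[
\eps = \nu(\ff \setminus \cK_{I \cup I'}).
\]
We know that $\eps \le 0.04$, and we must show that $\eps = 0$. Prune $\ff$ along $I \cup I'$, and let $\cR_i$ be the family of words charged to $i$-lines. Exchanging $I$ and $I'$ if necessary, we may assume that $\cR = \bigcup_{i \in I} \cR_i$ satisfies $\nu(\cR) \ge \eps/2$. Let $\cL_i$ be the union of the charged $i$-lines. Each of these lines contains exactly one word of $\cR_i$ and no word of $\cK_{I \cup I'}$. Hence
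\begin{equation}
\label{eq: lines}
\cL_i \subset \ff^i \qquad \text{and} \qquad \nu(\cL_i \cap \ff) \le \eps.
\end{equation}

Split each of the $16t$ blocks $J \in \mathfrak{B} \setminus \{I\}$ into two \textit{halves} of size $t$. For a half $H$ of $J$ and $h \in [m]^H$, put
\[
a_H(h) = \nu\bigl(\cK_{I \cup J}(H \to h)\bigr).
\]
By Lemma~\ref{lemma: core is free}, we may apply Lemma~\ref{lemma: sections} to the set $I \cup J$ and the family $\cK_{I \cup J}$. Part (a) shows that $1 - a_H(h) \ge 0$. The average of $1 - a_H(h)$ over $h$ equals $\nu(\ff \setminus \cK_{I \cup J})$, which is at most $\eps$ by the choice of $I$ and $I'$.

Say that a word $x \in [m]^n$ is \textit{poor on $H$} if $a_H(x|_H) < 1/2$. By Markov's inequality, a uniformly random word is poor on $H$ with probability at most $2\eps$. The $32t$ halves are disjoint, so these events are independent. Let $\cP$ be the family of words of $[m]^n$ that are poor on every half.

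\textbf{Step 2.} We bound $\nu(\cR \setminus \cP)$. Fix $i \in I$ and a half $H$. Let $h \in [m]^H$ be such that $a = a_H(h) \ge 1/2$. We have $\nu(\ff(H \to h)) \ge a$, while Lemma~\ref{lemma: sections}(b) gives $\nu(\ff^i(H \to h)) \le 1/a$. Therefore
\[
\nu\bigl((\ff^i \setminus \ff)(H \to h)\bigr) \le \frac1a - a = \frac{1+a}{a}\,(1-a) \le 3(1-a).
\]
Averaging over $h$, we see that the words of $\ff^i \setminus \ff$ that are not poor on $H$ have $\nu$-measure at most $3\eps$. By~\eqref{eq: lines}, the words of $\cL_i$ that are not poor on $H$ have $\nu$-measure at most $4\eps$. Since $i \notin H$, they form a union of charged $i$-lines, so exactly a $1/m$ fraction of them belong to $\cR_i$. Thus the words of $\cR_i$ that are not poor on $H$ have $\nu$-measure at most $4\eps/m$. Summing over $i$ and $H$, we obtain
\begin{equation}
\label{eq: not poor}
\nu(\cR \setminus \cP) \le 2t \cdot 32t \cdot \frac{4\eps}{m} \le 0.01\eps.
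\end{equation}

\textbf{Step 3.} We bound $\nu(\ff \cap \cP)$. Let $J \in \mathfrak{B} \setminus \{I\}$. The words of $\cP$ are poor on both halves of $J$, so their restrictions to $J$ make up at most a $(2\eps)^2$ fraction of $[m]^J$. By Lemma~\ref{lemma: sections}(a), we have $\nu(\ff_J(J \to z)) \le 1$ for every $z \in [m]^J$. Hence $\nu(\ff_J \cap \cP) \le 4\eps^2$.

Let $\cE$ be as in Lemma~\ref{lemma: greedy}. Every word of $\ff \setminus \cE$ lies in $\ff_J$ for at least $8t$ of the $16t$ choices of $J$, and so
\[
\nu\bigl((\ff \setminus \cE) \cap \cP\bigr) \le \frac{16t \cdot 4\eps^2}{8t} = 8\eps^2.
\]
Considering any four halves, we get $\mu(\cP) \le (2\eps)^4$. Together with Lemma~\ref{lemma: greedy}, this gives
\[
\nu(\cE \cap \cP) \le m^t \sqrt{\mu(\cE)\,\mu(\cP)} \le 4\eps^2.
\]
Thus $\nu(\ff \cap \cP) \le 12\eps^2 \le 0.48\eps$. Adding~\eqref{eq: not poor}, we find that $\eps/2 \le \nu(\cR) \le 0.49\eps$, whence $\eps = 0$.
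\end{proof}

\section{Proof of the main theorem}
\label{section: main proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
A $t$-star is $(t-1)$-avoiding and has $m^{n-t}$ words. So it suffices to show that a $(t-1)$-avoiding family $\ff$ with $|\ff| \ge m^{n-t}$ is a $t$-star.

Suppose first that $|\ff| = m^{n-t}$, so that~\eqref{eq: standing} holds. By Proposition~\ref{proposition: exact} and Lemma~\ref{lemma: core is free}, there is a set $U$ of $4t$ coordinates such that every word of $\ff$ is $U$-free. For $i \in U$, Lemma~\ref{lemma: sections}(c) gives $\nu(\ff^i) \le 1 = \nu(\ff)$, so $\ff^i = \ff$. In other words, membership in $\ff$ does not depend on the coordinates in $U$.

Let $x, y \in \ff$. The word $y'$ that equals $x$ on $U$ and $y$ elsewhere belongs to $\ff$. Since $x$ is $U$-free, we have
\[
\agr(x,y) \ge \agr_{[n] \setminus U}(x,y') \ge t.
\]
Thus $\ff$ is $t$-agreeing, and it is a $t$-star by the equality case of Theorem~\ref{theorem: Moon} with $\cA = \cB = \ff$.

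In general, we apply this to a subfamily of size $m^{n-t}$ and conclude that $\ff$ contains a $t$-star $\cS = [m]^n[T \to z]$. A word $y \notin \cS$ agrees with $z$ in $j \le t-1$ coordinates of $T$. As $n - t \ge t-1$, some $x \in \cS$ agrees with $y$ in exactly $t-1-j$ coordinates outside $T$, and then $\agr(x,y) = t-1$. Hence $y \notin \ff$, and $\ff = \cS$.
\end{proof}

\begin{thebibliography}{KLLM23}

\bibitem[AK98]{AK} R.~Ahlswede and L.~H.~Khachatrian. The diametric theorem in Hamming spaces --- optimal anticodes. \textit{Adv. Appl. Math.} 20 (1998), 429--449.

\bibitem[EKL24]{EKL} D.~Ellis, N.~Keller and N.~Lifshitz. Stability for the complete intersection theorem, and the forbidden intersection problem of Erd\H{o}s and S\'os. \textit{J. Eur. Math. Soc.} 26 (2024).

\bibitem[Erd75]{Erd} P.~Erd\H{o}s. Problems and results in graph theory and combinatorial analysis. In: \textit{Proceedings of the Fifth British Combinatorial Conference} (1975).

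\bibitem[FF85]{FF} P.~Frankl and Z.~F\"uredi. Forbidding just one intersection. \textit{J. Combin. Theory Ser. A} 39 (1985), 160--176.

\bibitem[FR87]{FR} P.~Frankl and V.~R\"odl. Forbidden intersections. \textit{Trans. Amer. Math. Soc.} 300 (1987), 259--286.

\bibitem[FT99]{FT} P.~Frankl and N.~Tokushige. The Erd\H{o}s--Ko--Rado theorem for integer sequences. \textit{Combinatorica} 19 (1999), 55--63.

\bibitem[INST25]{INST} E.~Iarovikova, F.~Noskov, G.~Sokolov and N.~Terekhov. Forbidding just one intersection for short integer sequences. arXiv:2512.17544 (2025).

\bibitem[JY26]{JY} J.~Jiang and C.~Yang. Binary codes with a forbidden distance. arXiv:2611.04523 (2026).

\bibitem[KLLM23]{KLLM} P.~Keevash, N.~Lifshitz, E.~Long and D.~Minzer. Forbidden intersections for codes. \textit{J. London Math. Soc.} 108 (2023).

\bibitem[KL21]{KL} N.~Keller and N.~Lifshitz. The junta method for hypergraphs and the Erd\H{o}s--Chv\'atal simplex conjecture. \textit{Adv. Math.} 392 (2021).

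\bibitem[KLM23]{KLM} N.~Keller, N.~Lifshitz and O.~Marcus. Sharp hypercontractivity for global functions. arXiv:2307.01356 (2023).

\bibitem[KN24]{KN} A.~Kupavskii and F.~Noskov. Linear dependencies, polynomial factors in the Duke--Erd\H{o}s forbidden sunflower problem. arXiv:2410.06156 (2024).

\bibitem[KZ24]{KZ} A.~Kupavskii and D.~Zakharov. Spread approximations for forbidden intersections problems. \textit{Adv. Math.} 445 (2024).

\bibitem[Moo82]{Moo} A.~Moon. An analogue of the Erd\H{o}s--Ko--Rado theorem for the Hamming schemes $H(n,q)$. \textit{J. Combin. Theory Ser. A} 32 (1982), 386--390.

\bibitem[PT14]{PT} J.~Pach and G.~Tardos. Cross-intersecting families of vectors. arXiv:1405.2805 (2014).

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{theorem: Moon}}

The argument below is Moon's, in the form given by Pach and Tardos~\cite[Lemmas 2 and 9]{PT}. The theorem also holds for $m = t+2$, which we do not need.

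\begin{proof}
The case $d = t$ is trivial, so let $d > t$. Take a cross $t$-agreeing pair $\cA, \cB \subset [m]^d$ with the largest product $|\cA||\cB|$. It suffices to show that $\cA$ and $\cB$ are the same $t$-star. Let $M \ge 1$ be the largest such product in $[m]^{d-1}$. Adding an unconstrained coordinate shows that $|\cA||\cB| \ge m^2M$.

Fix a coordinate $i$, and write $\cA_r = \cA(\{i\} \to r)$ and $\cB_r = \cB(\{i\} \to r)$ for $r \in [m]$. If $r \ne s$, then $\cA_r$ and $\cB_s$ are cross $t$-agreeing, so $|\cA_r||\cB_s| \le M$.

Call $i$ \textit{idle} if also $|\cA_r||\cB_r| \le M$ for all $r$. In this case all $m^2$ products $|\cA_r||\cB_s|$ equal $M$, since their sum is at least $m^2M$. Given $r$ and $r'$, choose $s \notin \{r,r'\}$. The families $\cA_r \cup \cA_{r'}$ and $\cB_s$ are cross $t$-agreeing, so $|\cA_r \cup \cA_{r'}||\cB_s| \le M$, which forces $\cA_r = \cA_{r'}$. Thus $\cA$ does not depend on an idle coordinate, and by symmetry neither does $\cB$.

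If $i$ is not idle, then $|\cA_r||\cB_r| = cM$ for some $r$ and some $c > 1$. For $s \ne r$, we get $|\cA_s| \le |\cA_r|/c$ and $|\cB_s| \le |\cB_r|/c$. Hence
\[
m^2M \le |\cA||\cB| \le \Bigl(1 + \frac{m-1}{c}\Bigr)^2 cM.
\]
This rearranges to $(c-1)\bigl(c - (m-1)^2\bigr) \ge 0$, so $c \ge (m-1)^2$. It follows that all but at most a $1/m$ fraction of the words of $\cA$ have the symbol $r$ in the coordinate $i$, and the same is true of $\cB$.

If there were $t+1$ coordinates that are not idle, we would get $\bigl(1 - \frac{t+1}{m}\bigr)|\cA| \le m^{d-t-1}$. Then $|\cA| \le m^{d-t}/2$, and likewise $|\cB| \le m^{d-t}/2$, so two copies of a $t$-star would have a larger product. Therefore the set $T$ of coordinates that are not idle has size at most $t$. Given $x \in \cA$ and $y \in \cB$, we can change $y$ within $\cB$ so that it differs from $x$ in every idle coordinate. This shows that $|T| = t$ and $x|_T = y|_T$. Since both families are nonempty and depend only on the coordinates in $T$, they are the same $t$-star.
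\end{proof}

\end{document}
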